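\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\degf}{\deg_{\rm fin}}
\newcommand{\degi}{\deg_{\infty}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Row or column completion of polynomial matrices with prescribed infinite and singular structures: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

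\begin{document}

\maketitle

\begin{abstract}
Amparan, Baraga\~na, Marcaida and Roca \cite{II} determined when rows can be added to a polynomial matrix, without raising its degree, so as to reach a given infinite structure and given column and row minimal indices. Their proof depends, through a linearization, on the row completion theorem for matrix pencils. We give a short proof that uses no previous completion result. We describe the effect of adding one row, and obtain the theorem by counting. The argument works over any field, except for one choice in the sufficiency part, which uses algebraic closure.
\end{abstract}

{\bf AMS:} 15A18, 15A54, 15A83

\section{Introduction}

A linear system of differential or difference equations with constant coefficients is described by a polynomial matrix, and imposing further equations amounts to adding rows. The row completion problem asks which invariants can be reached in this way; see \cite{LMZZ} for its role in control theory. The invariants in question make up the eigenstructure: the invariant factors (finite structure), the partial multiplicities of $\infty$ (infinite structure), and the column and row minimal indices (singular structure). Column completion is the transposed problem.

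With no bound on the degree, the reachable invariant factors are given by the interlacing inequalities of S\'a \cite{Sa79} and Thompson \cite{Th79}. For pencils, the reachable eigenstructures were found by Dodig \cite{Do08}, and the conditions were made explicit and simplified in \cite{Do10,Do13,DoSt19}. Amparan, Baraga\~na, Marcaida and Roca carried that result to any degree by means of the Frobenius companion form \cite[Theorem 4.2]{I}. From there they derived the main theorem of \cite{II} (Theorem 3.1 of that paper), in which the infinite and singular structures are prescribed and the finite structure is free. We know of no other proof of it. The later extension of \cite{I} to rational matrices \cite{III} also starts from the pencil theorem.

Here we prove the theorem directly. A single new row either increases the rank and adds a strip to the Weyr characteristic, or keeps the rank and removes a strip. In both cases the degree of the strip governs the change of the minimal indices (Lemma \ref{lemrow}). Counting strips gives the criterion for the whole eigenstructure (Theorem \ref{thwhole}), and the elementary bounds (\ref{eqkey}) then eliminate the finite structure (Theorem \ref{thmain}). The pencil theorem, the Kronecker canonical form, linearizations and computations with least common multiples are not needed. In their place we use Forney's criterion for minimal bases and three textbook facts about sheaves on the projective line, all stated in Section \ref{secprel}.

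Several ingredients have antecedents. The reading of minimal indices as degrees of line bundles goes back to Martin and Hermann \cite{MaHe78}. Lemma \ref{lemlocal} is a local one-row case of \cite{Sa79,Th79}, and our intermediate diagrams are a form of the polynomial paths of \cite{Sa79,Th79,DoSt10}. The splitting of a generalized majorization into single steps is due to Dodig and Sto\v si\'c \cite{DoSt10}, and its link with extensions of Kronecker modules appears in work of Sz\'ant\'o and Sz\"oll\H osi \cite{Sza14,Szo14}. Lemma \ref{lemchain} is a version of these results. Its proof is close to arguments of Lin and Lysek \cite[Section 2]{LiLy25}, who use forced zero blocks, bidiagonal matrices and a similar balancing of entries. Weyr characteristics were applied to rank-one perturbations of pencils in \cite{BaRo21}. Finally, the extremal choice of the finite structure in the proof of Theorem \ref{thmain} is essentially that of \cite{II}.

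\section{Preliminaries}\label{secprel}

Let $\FF$ be a field. Throughout, $P(s)\in\FF[s]^{m\times n}$ has degree $d$, rank $r$, invariant factors $\alpha_1\mid\dots\mid\alpha_r$, partial multiplicities of $\infty$ equal to $e_1\le\dots\le e_r$, column minimal indices $c_1\ge\dots\ge c_{n-r}$ and row minimal indices $u_1\ge\dots\ge u_{m-r}$. Bold letters denote finite sequences of integers, $|\bc|$ is the sum of the entries of $\bc$, and $a_+=\max\{a,0\}$.

\subsection{Diagrams and sheaves}

A {\em point} $p$ of the projective line is either a monic irreducible polynomial (a {\em finite} point) or $\infty$, with $\deg\infty=1$. The partial multiplicities of a finite point are its exponents in $\alpha_1,\dots,\alpha_r$. A {\em diagram} is a finitely supported function $\lambda(p,k)$ of a point $p$ and an integer $k\ge1$, with nonnegative integer values, that is nonincreasing in $k$. The diagram of $P$ is its Weyr characteristic:
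$$
\lambda(p,k)=\mbox{number of partial multiplicities of $p$ that are at least $k$}.
$$
Given the rank, $\lambda$ encodes the finite and infinite structures, so we call $(\lambda,\bc,\bu)$ the {\em eigenstructure} of $P$.

Operations and inequalities between functions of $(p,k)$ are pointwise. A {\em strip} is a finitely supported function with values in $\{0,1\}$. For any finitely supported $\delta$ we put
$$
\deg\delta=\sum_{p,k}\delta(p,k)\deg p=\degf\delta+\degi\delta,
$$
where the two summands collect the finite points and $\infty$, respectively. An expression such as $\deg(\delta-j)_+$ means $\deg((\delta-j)_+)$.

We use the following facts about coherent sheaves on the projective line over $\FF$ (see \cite[Chapters II and III]{Ha77} and \cite{HaMa82}). Write $\cO(\ba)=\bigoplus_i\cO(a_i)$.
\begin{itemize}
\item[(S1)] The maps $\cO(a)\to\cO(b)$ are the forms of degree $b-a$ in $\FF[s,t]$. In particular, they vanish if $a>b$.
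\item[(S2)] Every coherent sheaf is isomorphic to $T\oplus\cO(\ba)$, where $\ba$ is unique up to order and the torsion part $T$ is the direct sum of its stalks $T_p$. The rank and the degree $|\ba|+\sum_p{\rm length}(T_p)\deg p$ are additive on exact sequences.
\item[(S3)] $\Ext^1(\cO,\cO)=0$, and $\Ext^2$ vanishes identically.
\end{itemize}

The local ring $R$ at a point is a discrete valuation ring. Let $\pi$ be a uniformizer, and put $\pi^\infty=0$. For a finitely generated module $M\cong\bigoplus_i R/\pi^{l_i}R$ and $k\ge1$ let
$$
\rho_k(M)=\dim_{R/\pi R}\,\pi^{k-1}M/\pi^kM=\#\{i: l_i\ge k\}.
$$

The matrix $t^dP(s/t)$, acting on row vectors, is a map $\cO^m\to\cO(d)^n$. Its kernel $K$ and its cokernel $C$ record the eigenstructure:
\begin{equation}\label{eqdict}
K\cong\cO(-\bu),\qquad C\cong T\oplus V,\qquad V=\cO(\bc+d),\qquad \rho_k(T_p)=\lambda(p,k).
\end{equation}
The last equality is the Smith form at $p$, and it gives $\deg T=\deg\lambda$. For the others, Forney's criterion \cite{Fo75} says that a polynomial basis is minimal if and only if, once each vector is homogenized, it has full rank at every point. Hence a left minimal basis of $P$ identifies $\cO(-\bu)$ with $K$. Likewise, a right minimal basis identifies $\cO(-\bc-d)$ with the kernel of the dual map $\cO(-d)^n\to\cO^m$, which is the dual of $V$.

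\begin{lemma}\label{lemlocal}
Let $M=\bigoplus_{i=1}^qR/\pi^{l_i}R$, $\infty\ge l_1\ge\dots\ge l_q\ge0$, with standard generators $\varepsilon_1,\dots,\varepsilon_q$.
\begin{enumerate}
\item[(i)] For all $w\in M$ and $k\ge 1$ we have $\rho_k(M)-\rho_k(M/Rw)\in\{0,1\}$.
\item[(ii)] Let $M'=\bigoplus_{i=1}^qR/\pi^{l'_i}R$, $\infty>l'_1\ge\dots\ge l'_q\ge0$, and suppose that $\rho_k(M)-\rho_k(M')\in\{0,1\}$ for all $k$. Then $M'\cong M/Rw$ for
$$
w=\sum_{i=1}^q\pi^{\kappa_i}\varepsilon_i,\qquad \kappa_i=\sum_{j\ge i}l'_j-\sum_{j>i}l_j.
$$
\end{enumerate}
\end{lemma}
{\bf Proof.}
(i) Passing to $M/Rw$ divides $\pi^{k-1}M/\pi^kM$ by the image of the cyclic module $Rw\cap\pi^{k-1}M$.

(ii) The hypothesis means that $l_1\ge l'_1\ge l_2\ge\dots\ge l_q\ge l'_q$, so $\kappa_1\ge\dots\ge\kappa_q\ge0$. The vectors $w_i=\sum_{j\le i}\pi^{\kappa_j-\kappa_i}\varepsilon_j$ form a basis of $R^q$, in which the relations of $M/Rw$ are
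$$
w=\pi^{l'_q}w_q,\qquad
\pi^{l_{i+1}}\varepsilon_{i+1}=\pi^{l_{i+1}}w_{i+1}-\pi^{l'_i}w_i\quad(i<q),\qquad
\pi^{l_1}\varepsilon_1=\pi^{l_1}w_1.
$$
Since $l_i\ge l'_i$, descending induction on $i$ shows that they generate the same submodule as the vectors $\pi^{l'_i}w_i$.
\hfill$\Box$

\subsection{Generalized majorization}

In this subsection $\bc$ and $\bd$ are not tied to a matrix.

\begin{definition}{\rm \cite[Definition 2]{DoSt10}}\label{defmaj}
Take integers $c_1\ge\dots\ge c_{q+x}$, $d_1\ge\dots\ge d_q$ and $a_1,\dots,a_x$. Put $h_j=\min\{i: d_{i-j+1}<c_i\}$ for $1\le j\le x$, where $d_i=+\infty$ for $i<1$ and $d_i=-\infty$ for $i>q$. We write $\bc\prec'(\bd,\ba)$ when $|\bc|=|\bd|+|\ba|$ and
\begin{align}
d_i&\ge c_{i+x}, &&1\le i\le q,\label{eqgm1}\\
\sum_{i=1}^{h_j}c_i&\le\sum_{i=1}^{h_j-j}d_i+\sum_{i=1}^ja_i, &&1\le j\le x.\label{eqgm2}
\end{align}
\end{definition}

Note that $j\le h_j\le q+j$. Also $h_j<h_{j+1}$, because $d_{i-j}<c_i$ implies $d_{i-j}<c_{i-1}$. The relation persists if the partial sums of $\ba$ increase and $|\ba|$ stays fixed.

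We write $\bc\xrightarrow{a}\bc'$, and call $a$ the {\em label} of the arrow, if there is an exact sequence
$$
0\to\cO(a)\to\cO(\bc)\to\cO(\bc')\to0.
$$
Then $a=|\bc|-|\bc'|$. The order of the entries plays no role in an arrow.

\begin{lemma}\label{lemchain}
Let $\bc$, $\bd$ and $\ba$ be sequences as in Definition \ref{defmaj}.
\begin{enumerate}
\item[(i)] Suppose that a chain of $x$ arrows leads from $\bc$ to $\bd$, and that any $j$ of its labels add up to at most $a_1+\dots+a_j$, with equality for $j=x$. Then $\bc\prec'(\bd,\ba)$.
\item[(ii)] If $\bc\prec'(\bd,\ba)$, there is a chain $\bc\xrightarrow{a_x}\cdots\xrightarrow{a_1}\bd$.
\end{enumerate}
\end{lemma}
{\bf Proof.}
(i) Clearly $|\bc|=|\bd|+|\ba|$. The kernel $L$ of the composite $\cO(\bc)\to\cO(\bd)$ has a filtration whose quotients are line bundles with the labels as degrees. Let $E_i=\cO(c_1,\dots,c_i)\subseteq\cO(\bc)$. If $j\le i\le q+j$ and $d_{i-j+1}<c_i$, then by (S1) $E_i$ maps into the first $i-j$ summands of $\cO(\bd)$, so $\rank(L\cap E_i)\ge j$. This cannot happen for $j=x+1$, which proves (\ref{eqgm1}).

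For $1\le j\le x$ it gives an $i\le h_j$ with $\rank(L\cap E_i)=j$, since these ranks grow by at most one at a time. In a sheaf filtered by line bundles, a subsheaf of rank $j$ has degree at most the sum of the $j$ largest of their degrees, as one sees by intersecting it with the filtration. We apply this to $L\cap E_i\subseteq L$ and to the image of $E_i$ in $\cO(\bd)$, and get
$$
c_1+\dots+c_i\le(a_1+\dots+a_j)+(d_1+\dots+d_{i-j}).
$$
For $i<k\le h_j$, the minimality of $h_j$ gives $c_k\le c_{k-1}\le d_{k-j}$. Adding these inequalities yields (\ref{eqgm2}).

(ii) First, {\em deleting one entry and raising some entries that are not smaller than it produces an arrow}. Indeed, let $g_1\ge\dots\ge g_k$ be raised to $g'_1,\dots,g'_k$, and let $g_{k+1}\le g_k$ be deleted. The map
$$
\cO(g_1,\dots,g_{k+1})\to\cO(g'_1,\dots,g'_k),\qquad
(\xi_i)\mapsto\big(s^{g'_i-g_i}\xi_i+t^{g'_i-g_{i+1}}\xi_{i+1}\big),
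$$
has a power of $s$ and a power of $t$ among its maximal minors. So it is onto, and its kernel is a line bundle. On the other summands we take the identity.

Now form $(\tau_1,\dots,\tau_{q+x})$ by putting $a_j$ in position $h_j$ and $d_1,\dots,d_q$, in this order, in the other positions. At those other positions $\tau_i\ge c_i$. This follows from the minimality of the next $h_j$, or from (\ref{eqgm1}) if there is none. Together with (\ref{eqgm2}), it shows that all partial sums of $(\tau_i-c_i)$ are nonnegative, and the total is zero. Hence the units of surplus $(c_i-\tau_i)_+$ can be matched bijectively with the units of deficit $(\tau_i-c_i)_+$, each with one in an earlier position. Only the positions $h_j$ can have a surplus.

Starting from $\bc$, delete the positions $h_x,\dots,h_1$ in turn, each time handing the surplus of the deleted position to the positions matched with it. If $h_j$ has a surplus, its entry is still $c_{h_j}$ at its turn, and no earlier entry is smaller. If it has none, its entry has by then reached $a_j$, and nothing is raised. In both cases the step is an arrow with label $a_j$. At the end all deficits are filled, and $\bd$ remains.
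\hfill$\Box$

\section{Row (column) completion for polynomial matrices: one row at a time}

\subsection{Prescription of the eigenstructure}

We begin with a single row.

\begin{lemma}{\rm (Completion by one row)}\label{lemrow}
Let $\lambda'$ be a diagram and let $\bc'$, $\bu'$ be nonincreasing sequences of integers. A row of degree at most $d$ can be added to $P$ so as to obtain the eigenstructure $(\lambda',\bc',\bu')$ if and only if one of the following holds:
\begin{itemize}
\item[\rm(U)] $\lambda'-\lambda$ is a strip, of degree $\ell$ say, $\bc\xrightarrow{\ell-d}\bc'$ and $\bu'=\bu$;
\item[\rm(D)] $\lambda-\lambda'$ is a strip, of degree $\ell$ say, $\bu'\xrightarrow{\ell}\bu$ and $\bc'=\bc$.
\end{itemize}
The rank grows by one in case {\rm(U)} and is unchanged in case {\rm(D)}.
\end{lemma}
{\bf Proof.}
We use (\ref{eqdict}), with primes for the enlarged matrix. A row is a map $w:\cO\to\cO(d)^n$. It induces a map $\bar w:\cO\to C$, with kernel $N$ say, and there are exact sequences
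\begin{equation}\label{eqseq}
0\to K\to K'\to N\to0,\qquad 0\to N\to\cO\xrightarrow{\bar w}C\to C'\to0.
\end{equation}

{\em Necessity.} If $\bar w$ maps into $T$, then $V'\cong V$ and $T'\cong T/\cO\bar w$. By Lemma \ref{lemlocal}(i), $\lambda-\lambda'$ is a strip. Counting degrees gives $N\cong\cO(-\ell)$, and the dual of the first sequence gives (D).

Otherwise $N=0$ and $K'\cong K$, while $\deg C'=\deg C$ and $\rank C'=\rank C-1$. Since $\rho_k(C_p)=\lambda(p,k)+\rank C$, Lemma \ref{lemlocal}(i) shows that $\lambda'-\lambda$ is a strip. The kernel of the induced surjection $V\to V'$ is a line bundle of degree $\deg T'-\deg T=\ell$. Twisting by $\cO(-d)$ gives (U).

{\em Sufficiency.} The main point is that {\em in (\ref{eqseq}) both the map $\bar w$ and the extension $K'$ of its kernel $N$ by $K$ can be chosen freely.} To see this, let $I\subseteq\cO(d)^n$ be the image of $P$, so that
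\begin{equation}\label{eqI}
0\to K\to\cO^m\to I\to0
\end{equation}
is exact. By (S3), $\Ext^1(\cO,I)=0$, so every $\bar w$ lifts to a row $w$. The extension $K'$ is the pullback of (\ref{eqI}) along $-w|_N:N\to I$. Subtracting from $w$ an element of $\Hom(\cO,I)$ preserves $\bar w$, and adds to the class of $K'$ the image of that element under
$$
\Hom(\cO,I)\to\Ext^1(\cO,K)\to\Ext^1(N,K).
$$
Both maps are onto, because $\Ext^1(\cO,\cO^m)=0$ and $\Ext^2(\cO/N,K)=0$. This proves the claim.

In case (D), Lemma \ref{lemlocal}(ii), applied to each $T_p$, gives a section $\bar w$ of $T$ such that $T/\cO\bar w$ has diagram $\lambda'$. Then $N\cong\cO(-\ell)$, and we choose the extension dual to $\bu'\xrightarrow{\ell}\bu$.

In case (U), take $L\subseteq V$ with $L\cong\cO(\ell)$ and $V/L\cong\cO(\bc'+d)$. Let $\kappa(p)=\sum_k(\lambda'-\lambda)(p,k)$. Since $\sum_p\kappa(p)\deg p=\ell$, some section $\theta$ of $L$ vanishes to order exactly $\kappa(p)$ at every $p$; that is, $\theta=\pi^{\kappa(p)}\varepsilon_1$ for a generator $\varepsilon_1$ of $L_p$. Apply Lemma \ref{lemlocal}(ii) to $M=L_p\oplus T_p$ and the torsion module $M'$ with $\rho_k(M')=\lambda'(p,k)$. Here $l_1=\infty$ and $\kappa_1=\kappa(p)$, so we get $\omega_p\in T_p$ with $M/R(\theta+\omega_p)\cong M'$. Choose $\bar w=\theta+\sum_p\omega_p$. Then $N=0$, and $C'$ contains the torsion sheaf $(L\oplus T)/\cO\bar w$, of diagram $\lambda'$, with quotient $V/L$. So the new eigenstructure is $(\lambda',\bc',\bu)$.
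\hfill$\Box$

\medskip

From now on we fix integers $z$ and $x$ with $0\le x\le\min\{z,n-r\}$, put $y=z-x$, and fix integers $d_1\ge\dots\ge d_{n-r-x}\ge0$ and $v_1\ge\dots\ge v_{m-r+y}\ge0$. We set
$$
\Gamma=|\bc|-|\bd|+xd,\qquad \Delta=|\bv|-|\bu|.
$$
By a {\em completion} we mean a matrix $\left[\begin{smallmatrix}P(s)\\W(s)\end{smallmatrix}\right]$ of rank $r+x$, where $W(s)\in\FF[s]^{z\times n}$ has degree at most $d$. Iterating Lemma \ref{lemrow} gives the following form of \cite[Theorem 4.2]{I}, over any field.

\begin{theorem}{\rm (Prescription of the eigenstructure)}\label{thwhole}
Let $\mu$ be a diagram and $\delta=\lambda-\mu$. Define $\ba=(a_1,\dots,a_x)$ and $\bb=(b_1,\dots,b_y)$ by
\begin{equation}\label{eqab}
\begin{aligned}
a_1+\dots+a_j&=\Gamma-jd-\deg(-\delta-j)_+, &&1\le j\le x,\\
b_1+\dots+b_j&=\Delta-\deg(\delta-j)_+, &&1\le j\le y.
\end{aligned}
\end{equation}
Some completion has eigenstructure $(\mu,\bd,\bv)$ if and only if
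\begin{gather}
-x\le\delta\le y,\label{eqW1}\\
\deg\delta=\Delta-\Gamma,\qquad \Delta\ge\deg\delta_+,\label{eqW2}\\
\bc\prec'(\bd,\ba),\qquad \bv\prec'(\bu,\bb).\label{eqW3}
\end{gather}
\end{theorem}
{\bf Proof.}
{\em Necessity.} Add the rows of $W$ one at a time. There are $x$ steps of type (U), which give a chain from $\bc$ to $\bd$, so their strips have total degree $\Gamma$. There are $y$ steps of type (D), which give a chain from $\bv$ to $\bu$, so their strips have total degree $\Delta$. As $\delta$ is the sum of the (D) strips minus the sum of the (U) strips, (\ref{eqW1}) and (\ref{eqW2}) follow.

If we discard any $j$ of the (D) strips, the sum of the others is still at least $(\delta-j)_+$. Hence the discarded ones have total degree at most $b_1+\dots+b_j$, with equality for $j=y$. Lemma \ref{lemchain}(i) gives $\bv\prec'(\bu,\bb)$. The same argument for the (U) strips and $-\delta$ gives $\bc\prec'(\bd,\ba)$.

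{\em Sufficiency.} By (\ref{eqW2}),
$$
\sigma:=\Delta-\deg\delta_+=\Gamma-\deg(-\delta)_+\ge0.
$$
If $x=0$ or $y=0$, then (\ref{eqW3}) gives $\Gamma=0$ or $\Delta=0$, and so $\sigma=0$. Let $\nu$ be the diagram obtained from $\max\{\lambda,\mu\}$ by changing its first $\sigma$ zeros at $\infty$ into ones. Then $\deg(\nu-\lambda)=\Gamma$ and $\deg(\nu-\mu)=\Delta$. Consider the diagrams
$$
\lambda^j=\max\{\lambda,\nu-j\},\qquad \mu^j=\max\{\mu,\nu-j\}.
$$
For $j\ge1$ they equal $\lambda+(-\delta-j)_+$ and $\mu+(\delta-j)_+$, respectively, and the same holds for $j=0$ if $\sigma=0$. Thus, by (\ref{eqW1}),
$$
\lambda=\lambda^x\le\dots\le\lambda^0=\nu=\mu^0\ge\dots\ge\mu^y=\mu.
$$
Consecutive diagrams differ by strips, and by (\ref{eqab}) the degrees of these are $a_x+d,\dots,a_1+d,\,b_1,\dots,b_y$. Lemma \ref{lemchain}(ii) supplies chains
$$
\bc\xrightarrow{a_x}\cdots\xrightarrow{a_1}\bd,\qquad \bv\xrightarrow{b_y}\cdots\xrightarrow{b_1}\bu.
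$$
By Lemma \ref{lemrow} we can make $x$ steps (U) along the first chain, and then $y$ steps (D) along the second chain read backwards.
\hfill$\Box$

\subsection{Prescription of infinite and singular structures}

Let $\eta$ and $\bar\eta$ be the numbers of positive entries of $\bu$ and $\bv$. We agree that $\alpha_i=1$ and $e_i=0$ for $i<1$, and write
$$
S_j=\sum_{i=r-j+1}^r\deg\alpha_i,\qquad j\ge0.
$$

\begin{theorem}{\rm (\cite[Theorem 3.1]{II}, Prescription of infinite and singular structures)}\label{thmain}
Suppose that $\FF$ is algebraically closed. Take integers $0\le f_1\le\dots\le f_{r+x}$, put $f_i=+\infty$ for $i>r+x$, and let
$$
A=|\bff|-|\be|+\Delta-\Gamma.
$$
Define $\hat\ba=(\hat a_1,\dots,\hat a_x)$ and $\hat\bb=(\hat b_1,\dots,\hat b_y)$ by
\begin{align*}
\sum_{i=1}^j\hat a_i&=\Delta+|\bff|-\sum_{i=1}^{r+x-j}\max\{e_{i-x+j},f_i\}-A-jd, &&1\le j\le x,\\
\sum_{i=1}^j\hat b_i&=\Delta+|\bff|-\sum_{i=1}^{r+x}\max\{e_{i-x-j},f_i\}+\min\{0,S_j-A\}, &&1\le j\le y.
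\end{align*}
Some completion has partial multiplicities $f_1,\dots,f_{r+x}$ at $\infty$, column minimal indices $\bd$ and row minimal indices $\bv$ if and only if
\begin{gather}
\bar\eta\ge\eta,\label{eqM0}\\
f_i\le e_i\le f_{i+z},\qquad1\le i\le r,\label{eqM1}\\
A\le S_y,\label{eqM2}\\
\Delta\ge A_++\sum_{i=1}^{r+x}\max\{e_{i-x},f_i\}-|\bff|,\label{eqM3}\\
\bc\prec'(\bd,\hat\ba),\qquad\bv\prec'(\bu,\hat\bb).\label{eqM4}
\end{gather}
Over an arbitrary field these conditions are necessary, and they are sufficient when $A\le0$.
\end{theorem}

\begin{remark}
In \cite{II} the sequences $\hat\ba$ and $\hat\bb$ are given entry by entry. Those formulas telescope to the partial sums above. The last sentence of the theorem is \cite[Remark 3.2.1]{II}.
\end{remark}

\noindent{\bf Proof of Theorem \ref{thmain}.}
We must decide whether Theorem \ref{thwhole} applies to some diagram $\mu$ with $\mu(\infty,k)=\#\{1\le i\le r+x: f_i\ge k\}$. Thus $\delta=\lambda-\mu$ is known at $\infty$, and the equality in (\ref{eqW2}) reads $\degf\delta=A$.

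We first express the conditions in terms of $\delta$. The number of the $f_i$ that are less than $k$ exceeds the number of such terms among $e_1,\dots,e_r$ by $x+\delta(\infty,k)$. Condition (\ref{eqM1}) says that this excess always lies between $0$ and $z$, so it is (\ref{eqW1}) at $\infty$. Next, counting for each $k\ge 1$ the terms that are at least $k$, we find for $0\le j\le x$ and for $j\ge0$, respectively,
\begin{align*}
\sum_{i=1}^{r+x-j}\max\{e_{i-x+j},f_i\}&=\degi\max\{\lambda,\mu-j\}=|\be|+\degi(-\delta-j)_+,\\
\sum_{i=1}^{r+x}\max\{e_{i-x-j},f_i\}&=\degi\max\{\lambda-j,\mu\}=|\bff|+\degi(\delta-j)_+.
\end{align*}
Hence (\ref{eqM3}) reads $\Delta\ge A_++\degi\delta_+$, and
\begin{equation}\label{eqhat}
\begin{aligned}
\hat a_1+\dots+\hat a_j&=\Gamma-jd-\degi(-\delta-j)_+,\\
\hat b_1+\dots+\hat b_j&=\Delta-\degi(\delta-j)_+-(A-S_j)_+.
\end{aligned}
\end{equation}

The same count at the finite points gives $S_j=\degf\min\{\lambda,j\}$. Since $\delta\le\lambda$, we have $(\delta-j)_+=\delta-\min\{\delta,j\}\ge\delta-\min\{\lambda,j\}$. Therefore, whenever $\degf\delta=A$,
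\begin{equation}\label{eqkey}
\degf(\delta-j)_+\ge(A-S_j)_+\quad(j\ge0),\qquad \degf(-\delta-j)_+\ge0\quad(j\ge1).
\end{equation}
Observe that (\ref{eqhat}) is (\ref{eqab}) with the contribution of the finite points replaced by these lower bounds.

{\em Necessity.} The diagram $\mu$ of a completion satisfies (\ref{eqW1})--(\ref{eqW3}), and so (\ref{eqM1}) holds. The first bound in (\ref{eqkey}) gives (\ref{eqM2}) for $j=y$, where its left side is zero, and (\ref{eqM3}) for $j=0$. By (\ref{eqkey}), the partial sums of $\hat\ba$ and $\hat\bb$ are at least those of $\ba$ and $\bb$. The totals agree by (\ref{eqW1}) and (\ref{eqM2}), so (\ref{eqM4}) holds. Finally, the number of zero row minimal indices is the dimension of the space of constant left null vectors. It is unchanged by a step (U) and grows by at most one in a step (D). As $\bv$ has $y$ more entries than $\bu$, this gives (\ref{eqM0}).

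{\em Sufficiency.} We choose $\mu$ at the finite points so that $\degf\delta=A$ and all the bounds (\ref{eqkey}) are attained.
\begin{itemize}
\item If $A\le0$, obtain $\mu$ from $\lambda$ by changing its first $-A$ zeros at the point $p=s$ into ones. Then $-\delta$ is a strip at the finite points, and all terms of (\ref{eqkey}) vanish.
\item If $A>0$, by (\ref{eqM2}) there is $g\ge1$ with $S_{g-1}<A\le S_g$. At the finite points, pass from the diagram $(\lambda-g)_+$ to the diagram $(\lambda-g+1)_+$ by raising one value at a time, in order of increasing $k$. Every stage is a diagram $\mu$. Since $\FF$ is algebraically closed, all points have degree one, so $\degf\delta$ runs through all the integers from $S_g$ to $S_{g-1}$. We stop at $A$. Then
$$
\min\{\lambda,g-1\}\le\delta\le\min\{\lambda,g\}
$$
at the finite points. For $j<g$ this gives $\min\{\delta,j\}=\min\{\lambda,j\}$, so the first bound is attained. For $j\ge g$ both of its sides vanish. The second bound is attained because $\delta\ge0$ there.
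\end{itemize}
With this choice $\ba=\hat\ba$ and $\bb=\hat\bb$, so (\ref{eqM4}) is (\ref{eqW3}), and (\ref{eqM3}) gives (\ref{eqW2}). It remains to check (\ref{eqW1}) at the finite points. Equality in (\ref{eqkey}) gives $\delta\le y$, by (\ref{eqM2}), and it gives $\delta\ge-x$ if $x\ge1$. If $x=0$, then $\Gamma=0$ by (\ref{eqM4}), so $\deg\delta=\Delta\ge\deg\delta_+$, which forces $\delta\ge0$. Theorem \ref{thwhole} now provides the completion.
\hfill$\Box$

\begin{remark}\label{remfinal}\
\begin{enumerate}
\item The sufficiency part did not use (\ref{eqM0}). This condition is therefore a consequence of the others.
\item The proof applies equally when $\mu$ is left free on another set $Z$ of points. One counts at each prescribed point $p$ as we did at $\infty$, with weight $\deg p$, and replaces the point $s$ by a point of $Z$ of degree one. Taking $Z=\{\infty\}$ gives the theorem on finite and singular structures \cite[Theorem 3.8]{II}, over any field because $\deg\infty=1$. Taking for $Z$ all the points gives the theorem on the singular structure alone \cite[Theorem 3.12]{II}.
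\end{enumerate}
\end{remark}

The next example follows the construction in a small case.

\begin{example}
Let $P(s)=\begin{bmatrix}s^2&0\end{bmatrix}$, so that $d=2$, $\alpha_1=s^2$, $e_1=0$, $\bc=(0)$ and $\bu=\emptyset$. Take $x=y=1$ and prescribe $f_1=f_2=0$, $\bd=\emptyset$ and $\bv=(3)$. Then $\Gamma=2$, $\Delta=3$, $A=1$, $\hat\ba=(0)$ and $\hat\bb=(3)$, and (\ref{eqM0})--(\ref{eqM4}) hold. The proof selects the diagram whose only nonzero value is $\mu(s,1)=1$, and $\sigma=2$. The step {\rm(U)} adds the strip supported on $(\infty,1)$ and $(\infty,2)$. The step {\rm(D)} removes it again, together with $(s,2)$. These steps are realized by the second and third rows of
$$
\begin{bmatrix}s^2&0\\0&1\\s&s^2\end{bmatrix}.
$$
The leading coefficient of this matrix has rank $2$, and $\begin{bmatrix}1&s^3&-s\end{bmatrix}$ is a left minimal basis.
\end{example}

\section{Conclusions}

The row (column) completion theorem with prescribed infinite and singular structures follows from the one-row case by counting strips. The same count proves the criterion for the whole eigenstructure, on which the earlier proof relied, for pencils and for higher degrees at once. Algebraic closure enters only in the choice of a diagram of given degree between two others. By \cite[Example 3.3]{II}, that hypothesis cannot be dropped in general.

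\end{document}
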